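\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[The Zhang--Zhu Ricci Condition]{Failure of the Zhang--Zhu Ricci Condition on Noncollapsed Limits of Manifolds of Bounded Curvature}
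\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Zhu defined lower Ricci bounds on Alexandrov spaces through the second variation of arc length, and asked whether their condition is equivalent to the curvature-dimension condition. We show that the answer is negative in every dimension $n\ge3$. For any $\kappa<K$, we construct noncollapsed limits of manifolds of bounded curvature with $\sec\ge\kappa$ and $\Ric\ge(n-1)K$ on which the optimal Zhang--Zhu bound along every geodesic is $(n-1)\kappa$. This is the smallest value that Petrunin's second variation formula permits. A second family of examples shows that the failure persists when the curvature function in the definition may depend on both endpoints and on the sequence of scales. We also prove that an averaged second variation inequality, imposed at almost every pair of points, does characterize the curvature-dimension condition on compact Alexandrov spaces without boundary.
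\end{abstract}

\maketitle

\section{Introduction}

Petrunin's second variation formula \cite{Pet1} and the curvature-dimension condition of Lott--Villani \cite{LV} and Sturm \cite{St} lead to two notions of a lower Ricci bound on an Alexandrov space. The first was developed by Zhang and Zhu, who derived from it splitting and maximal diameter theorems \cite{ZZ1} and gradient estimates \cite{ZZ3}. Extending an argument of Petrunin \cite{Pet2}, they showed that their condition $\Ric\ge(n-1)K$ implies $\CD((n-1)K,n)$. They asked whether the two are equivalent on every $n$-dimensional Alexandrov space; see \cite[Remark~1.6(iv)]{ZZ1} and \cite[Open Problem~2.10]{ZZ2}. This is true for smooth metrics, and for $n=2$ it follows from a theorem of Lytchak and Stadler \cite{LS}. To our knowledge the problem has remained open for $n\ge3$.

Here we answer it negatively in all of these dimensions. The counterexamples have two-sided curvature bounds, and the Zhang--Zhu condition fails along each of their geodesics.

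We recall the definition from \cite[Definitions~1.4 and~1.5]{ZZ1}. Let $X$ be an $n$-dimensional Alexandrov space without boundary, equipped with its Hausdorff measure $\mathcal H^n$. Let $\gamma$ be a geodesic, that is, a unit-speed shortest path. For an interior time $t$, let $N_t$ be the space of directions at $\gamma(t)$ orthogonal to $\gamma$. The exponential map is defined by following quasigeodesics. For $\ell=t-s>0$, a sequence $\delta_i\downarrow0$, a map $T:N_t\to N_s$ and a function $\varphi$ on $N_t$, consider the inequality
\begin{multline}\label{eq:RC}
 d\bigl(\exp_{\gamma(s)}(l_1\delta_iT\xi),\exp_{\gamma(t)}(l_2\delta_i\xi)\bigr)\\
 \le \ell+\left(\frac{(l_1-l_2)^2}{2\ell}
 -\frac{\varphi(\xi)\,\ell}{6}\,(l_1^2+l_1l_2+l_2^2)\right)\delta_i^2+o(\delta_i^2).
\end{multline}
A family of continuous functions $\varphi_t:N_t\to\R$ satisfies \emph{Condition (RC)} if, for every $\eps>0$, every interior time has a neighborhood $I$ with the following property. For all $s<t$ in $I$, each sequence of positive numbers tending to zero has a subsequence $\delta_i$ along which \eqref{eq:RC} holds with $\varphi=\varphi_t-\eps$, for some isometry $T$, all $\xi\in N_t$ and all $l_1,l_2\ge0$. Put
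\[
 \ric(\gamma)=\sup_{(\varphi_t)}\ \inf_t\ \frac1{\operatorname{vol}N_t}\int_{N_t}\varphi_t,
\]
where the supremum runs over the families satisfying (RC). The space has $\Ric\ge(n-1)K$ in the sense of Zhang and Zhu if each point has a neighborhood in which all geodesics satisfy $\ric(\gamma)\ge K$. Petrunin's formula gives
\begin{equation}\label{eq:petrunin}
 \ric(\gamma)\ge\kappa
\end{equation}
whenever $X$ has curvature at least $\kappa$; see \cite[Remark~1.6(ii)]{ZZ1}.

Our construction resembles the shrinking caps of Qian and Tuschmann \cite{QT}. Their caps respect a lower curvature bound and realize every element of $\SO(n)$ as the holonomy of a short loop, so that a whole frame fiber becomes one point in the limit. A similar effect occurs here one derivative higher. Our caps respect prescribed bounds on sectional and Ricci curvature, and they realize every rotation of one anisotropic curvature tensor at arbitrarily small scales around the same point. At such a point $\gamma(t)$, each direction in $N_t$ spans with $\gamma'(t)$ a plane of almost minimal curvature at some scale. The function $\varphi_t$ is then at most this minimum on the whole fiber $N_t$, and taking its mean gains nothing.

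A single cap is an instance of the local flexibility theorem of B\"ar and Hanke \cite{BH}, who also iterate such modifications to obtain $C^{1,1}$ metrics with prescribed curvature on an open dense set. The centers of our caps form a dense forest in the sense of \cite{SW,Al}. The slow variation across scales in Section~\ref{sec:tube} is in the spirit of Colding and Naber \cite{CN}. What is added here is an arrangement of caps that every geodesic meets, and a lower bound for the second variation that survives passage to the limit.

Let $n\ge3$, and fix real numbers $\kappa,K,\Lambda$ with
\begin{equation}\label{eq:parameters}
 \kappa<K,\qquad \kappa+(n-2)\Lambda\ge(n-1)K.
\end{equation}
We call a smooth metric \emph{admissible} if
\[
 \kappa<\sec<\Lambda,\qquad \Ric>(n-1)K.
\]
Our main result is as follows.

\begin{theorem}[Failure along every geodesic]\label{thm:main}
Let $g_0$ be an admissible metric on a closed connected $n$-manifold $M$. There are admissible metrics $g_j$ that converge in $C^1$ to a Riemannian metric $g$, as $C^1$-close to $g_0$ as desired, with the following properties.

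The space $X=(M,d_g)$ is an Alexandrov space with curvature between $\kappa$ and $\Lambda$, and it satisfies $\RCD((n-1)K,n)$. Every geodesic $\gamma$ of $X$ has
\[
 \ric(\gamma)=\kappa.
\]
More precisely, there is a dense $G_\delta$ set of times $t$ at which every family satisfying \textup{(RC)} on $\gamma$ has $\varphi_t\le\kappa$ on all of $N_t$.
\end{theorem}

\begin{remark}
By \eqref{eq:petrunin}, the value $\kappa$ cannot be lowered. The second inequality in \eqref{eq:parameters} is needed: without it, all admissible metrics satisfy $\sec\ge(n-1)K-(n-2)\Lambda>\kappa$. Since the theorem applies to all subsegments of all geodesics, it does not help to localize the definition or to impose it on almost every geodesic only.
\end{remark}

One might instead allow $\varphi$ to depend on both endpoints and on the sequence $\delta_i$. This does not restore the equivalence.

\begin{theorem}[Failure for a fixed pair of points]\label{thm:tube}
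Suppose in addition that $K>0$, and let $\eta>0$. There are a $C^1$-limit $g$ of admissible metrics on $S^n$, smooth outside one closed geodesic $\gamma$, and a number $\ell_1>0$ with the following property. Let $0<t-s<\ell_1$. If a sequence $\delta_i\downarrow0$, a map $T:N_t\to N_s$ and a function $\varphi:N_t\to\R$ satisfy \eqref{eq:RC} for all $\xi\in N_t$ and all $l_1=l_2>0$, then $\varphi\le\kappa+\eta$ everywhere.
\end{theorem}

In Section~\ref{sec:alternative} we show that an averaged inequality, required only at almost every pair of points, is equivalent to the curvature-dimension condition.

\section{The cap metrics}\label{sec:caps}

Let $\mathcal C$ be the set of algebraic curvature tensors on Euclidean $n$-space with $\kappa<\sec<\Lambda$ and $\Ric>(n-1)K$. It is open, convex and $\mathrm O(n)$-invariant. Note that \eqref{eq:parameters} implies $\Lambda>K$. For small $\theta>0$, put
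\[
 a=\Lambda-\theta,\qquad b=\Lambda-\kappa-(n+1)\theta>0,
 \qquad\text{so that}\quad a-b=\kappa+n\theta.
\]
For a two-plane $\Pi$ with unit bivector $\omega_\Pi$, define the curvature operator
\begin{equation}\label{eq:model}
 R_\Pi=a\,\Id-b\,\omega_\Pi\otimes\omega_\Pi.
\end{equation}
It satisfies the Bianchi identity because $\omega_\Pi$ is decomposable. Its sectional curvature on a plane $\Sigma$ is $a-b\langle\omega_\Sigma,\omega_\Pi\rangle^2$. Its Ricci eigenvalues are $\kappa+(n-2)\Lambda+2\theta$ on $\Pi$ and $(n-1)a$ on $\Pi^\perp$. Thus $R_\Pi$ and $a\,\Id$ belong to $\mathcal C$ for all small $\theta$.

Fix $(M,g_0)$ as in Theorem~\ref{thm:main}. In Sections~\ref{sec:caps}--\ref{sec:variation}, balls $B(z,r)$, the distance $d_0$ and $C^1$-norms refer to $g_0$. Embed $M$ in some $\R^D$, and let $\dist$ denote distance in the Grassmannian of two-planes of $\R^D$. Call a $C^{1,1}$ curve $c$ \emph{tame} if, with respect to $g_0$,
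\[
 \tfrac12\le|c'|\le2,\qquad |\nabla_{c'}c'|\le1\quad\text{almost everywhere}.
\]
Choose $\eta_0\in(0,1)$ so small that, for every smooth metric within $C^1$-distance $\eta_0$ of $g_0$, all unit-speed geodesics are tame.

Throughout, $\chi:\R\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$.

\begin{lemma}[Caps]\label{lem:cap}
There is a constant $C_0$ with the following property. Let $\bar g$ be admissible with $\|\bar g-g_0\|_{C^1}<\eta_0$, and let $\eta>0$. For every sufficiently large $Q$ there is $\bar r>0$ such that the following holds for all $0<r<\bar r$, all $z\in M$ and all two-planes $\Pi\subset T_zM$. There is a smooth symmetric tensor $h$, compactly supported in $B(z,r)$, such that $\|h\|_{C^1}\le\eta$, the metric $\bar g+h$ is admissible, and
\begin{equation}\label{eq:core}
 \sec_{\bar g+h}(\Sigma)\le\kappa+\eta+C_0\dist(\Sigma,\Pi)
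\end{equation}
for every two-plane $\Sigma$ tangent to $M$ at a point of $B(z,r/Q)$.
\end{lemma}

\begin{proof}
Take $\theta$ with $n\theta\le\eta/2$. Use $\bar g$-normal coordinates $x$ at $z$, and let $R^z$ be the curvature tensor of $\bar g$ at $z$. For an algebraic curvature tensor $S$, let $q_S$ be the usual second-order term of a metric with curvature $S$ in normal coordinates. Its coefficients are quadratic in $x$ and linear in $S$, and the metric $\delta+q_S$ has curvature $S$ at the origin. Set
\[
 \chi_r(x)=\chi\left(\frac{\log(4|x|/r)}{\log(Q/8)}\right),
 \qquad h=\chi_r\,q_{R_\Pi-R^z}.
\]
Then $h$ is supported in $\{|x|\le r/4\}\subset B(z,r)$, and $\chi_r=1$ on $\{|x|\le2r/Q\}\supset B(z,r/Q)$. For $m=1,2$ we have $|\partial^m\chi_r|\le C|x|^{-m}/\log Q$. Consequently
\[
 |h|\le Cr^2,\qquad |\partial h|\le Cr,\qquad
 \bigl|\partial^2h-\chi_r\,\partial^2q_{R_\Pi-R^z}\bigr|\le\frac C{\log Q}.
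\]
The constants depend on $\bar g$, but not on $z$, $\Pi$, $r$ or $Q$.

The components of the covariant curvature tensor are linear in the second derivatives of the metric, up to terms quadratic in its first derivatives. On $B(z,r)$, the curvature of $\bar g+h$ is therefore
\begin{equation}\label{eq:interpolation}
 (1-\chi_r)R^z+\chi_rR_\Pi+O(1/\log Q)+O(r).
\end{equation}
Since $\bar g+h=\delta+O(r^2)$, this also holds in a suitable orthonormal frame. The convex hull of all the tensors $R^z$ and $R_\Pi$ is a compact subset of $\mathcal C$. Hence $\bar g+h$ is admissible for large $Q$ and small $r$.

For planes $\Sigma'\subset T_zM$, formula \eqref{eq:model} gives
\[
 \sec_{R_\Pi}(\Sigma')\le\kappa+n\theta+C_0\dist(\Sigma',\Pi).
\]
Here $C_0$ is uniform, because $b\le\Lambda-\kappa$ and $\bar g$ is uniformly comparable to $g_0$. The coordinate identification of a tangent space over $B(z,r)$ with $T_zM$ moves planes by $O(r)$. Thus \eqref{eq:core} follows from \eqref{eq:interpolation}.
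\end{proof}

\section{The distribution of the caps}

Every geodesic should pass through the inner part of many caps while spending little of its length in them. We will use two elementary properties of a tame curve $c$. If $|\tau|$ is at most a constant $\ell_0=\ell_0(g_0)>0$, then
\begin{equation}\label{eq:tame}
 \begin{gathered}
 \tfrac14|\tau|\le d_0\bigl(c(t),c(t+\tau)\bigr)\le2|\tau|,\\
 d_0\bigl(c(t+\tau),\exp^{g_0}(\tau c'(t))\bigr)\le C\tau^2.
 \end{gathered}
\end{equation}

\begin{lemma}[Forests]\label{lem:forest}
Let $Q\ge1$. For all sufficiently small $r>0$ there is a finite set $Z\subset M$ with the following properties.
\begin{enumerate}
\item Distinct points of $Z$ are at distance at least $4Qr$.
\item Every tame curve defined on an interval of length $r^{2/3}$ passes within distance $r/(4Q)$ of $Z$.
\item A tame curve defined on an interval of length $L\le\ell_0$ spends time at most $8r+8L/Q$ in $\bigcup_{z\in Z}B(z,r)$.
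\end{enumerate}
\end{lemma}

\begin{proof}
Take a Poisson point process on $M$ with intensity $(Qr)^{-n}\operatorname{vol}_{g_0}$. Let $Z$ consist of those of its points that have no other point of the process at distance less than $4Qr$. Then (1) holds.

Fix a $g_0$-geodesic of length $r^{2/3}/2$. It is minimizing for small $r$, and it contains at least $r^{-1/3}/(24Q)$ points $y_i$ with spacing $12Qr$. Consider the event that $B(y_i,5Qr)$ contains exactly one point of the process, and that this point lies in $B(y_i,r/(8Q))$. These events are independent, because the larger balls are disjoint. For small $r$, each has probability at least some $p=p(n,Q)>0$. If one of them occurs, the point in question belongs to $Z$.

Apply this to the geodesics whose initial vectors form an $r^2$-net of the unit tangent bundle. The net can be chosen with at most $Cr^{-4n}$ elements, and
\[
 Cr^{-4n}(1-p)^{r^{-1/3}/(24Q)}\longrightarrow0\qquad(r\to0).
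\]
So for small $r$ there is a realization in which all these geodesics pass within $r/(8Q)$ of $Z$. By \eqref{eq:tame}, a tame curve as in (2) comes within $Cr^{4/3}$ of every point of one of these geodesics. This proves (2) for small $r$.

For (3), \eqref{eq:tame} shows that the times spent in one ball lie in an interval of length $8r$. Visits to different balls are at least $(4Q-2)r/2\ge Qr$ apart in time. At most $1+L/(Qr)$ balls are therefore visited.
\end{proof}

\section{The limit space}\label{sec:limit}

Choose a sequence $P_j$ of two-planes in $\R^D$ that enters every nonempty open subset of the Grassmannian infinitely often. For $z\in M$, let $\Pi_j(z)\subset T_zM$ be a two-plane nearest to $P_j$. Fix $0<\eta_*<\eta_0$, as small as desired, and put $\rho_0=1$.

Suppose that $g_{j-1}$ has been constructed. Apply Lemma~\ref{lem:cap} to $\bar g=g_{j-1}$ with $\eta=2^{-j}\eta_*$ and some $Q_j\ge2^j$. Choose $r_j\le2^{-j}\rho_{j-1}$ small enough for that lemma and for Lemma~\ref{lem:forest} with $Q=Q_j$. Let $Z_j$ be the resulting forest, and set
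\[
 \rho_j=r_j/Q_j,\qquad g_j=g_{j-1}+\sum_{z\in Z_j}h_z.
\]
Here $h_z$ is the tensor given by Lemma~\ref{lem:cap} for the radius $r_j$ and the plane $\Pi_j(z)$. The supports of these tensors are disjoint. Thus $g_j$ is admissible and $\|g_j-g_{j-1}\|_{C^1}\le2^{-j}\eta_*$. The sequence converges in $C^1$ to a metric $g$ with $\|g-g_0\|_{C^1}\le\eta_*$.

Let $U_j$ be the union of the balls $B(z,r_i)$ with $z\in Z_i$ and $i>j$. For $k\ge j$, the metrics $g_k$ and $g_j$ agree near every point outside $U_j$. By Lemma~\ref{lem:forest}(3), a tame curve defined on an interval of length $L\le\ell_0$ spends time at most
\begin{equation}\label{eq:later}
 \sum_{i>j}\bigl(8r_i+8L/Q_i\bigr)\le 8\cdot2^{-j}(\rho_j+L)
\end{equation}
in $U_j$.

The next proposition applies to $g$, and also to the metric of Section~\ref{sec:tube}.

\begin{proposition}\label{prop:limit}
Let admissible metrics $g_k$ on a closed connected manifold $M$ converge in $C^1$ to a Riemannian metric $g$. Then $X=(M,d_g)$ has curvature between $\kappa$ and $\Lambda$ and satisfies $\RCD((n-1)K,n)$. Its tangent cone at $p$ is $(T_pM,g)$.

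There is $i_0>0$ such that each $g$-unit vector $u$ is the initial velocity of a unique geodesic $\sigma\mapsto\exp(\sigma u)$, $0\le\sigma\le i_0$. This geodesic is the $C^1$-limit of the $g_k$-geodesics with initial velocities $u_k$ whenever $u_k\to u$. Every geodesic of $X$ is locally of this form, and every quasigeodesic with initial direction $u$ agrees with it on $[0,i_0]$.
\end{proposition}

\begin{proof}
By Cheeger's estimate \cite{Ch}, the injectivity radii of the $g_k$ are at least $2i_0$ for some $i_0>0$. The curvature bounds therefore pass to the limit \cite{BBI}. The Riemannian volumes converge to $\mathcal H^n$, and the $\RCD$ condition is stable under measured convergence \cite{EKS,CM}. The statement about tangent cones follows from the continuity of $g$.

The $g_k$-geodesics have uniformly bounded acceleration. Those with initial velocities $u_k\to u$ thus subconverge in $C^1$ to a geodesic of $X$ with initial velocity $u$. Two such limits form a zero angle, so they coincide by hinge comparison.

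If $0<d(p,q)<i_0$, the $g_k$-geodesics from $p$ to $q$ subconverge to a curve of this kind. It remains minimizing beyond $q$, so by nonbranching it is the only geodesic from $p$ to $q$. Finally, along a quasigeodesic with initial direction $u$, the defining comparison inequality bounds the distance to $\exp(i_0u)$ at time $\sigma$ by $i_0-\sigma$. Hence the quasigeodesic is the geodesic to that point.
\end{proof}

In particular, all geodesics of the metric $g$ constructed above are tame.

\section{Second variation and the proof of Theorem \ref{thm:main}}\label{sec:variation}

The limit metric has no curvature tensor along a prescribed geodesic. We therefore work on the smooth approximations, with an estimate that involves no derivatives of curvature. Put $\Lambda_0=\max\{|\kappa|,|\Lambda|\}$.

\begin{lemma}\label{lem:variation}
Let $\alpha,\beta$ be unit-speed geodesics of a smooth closed manifold with $|\sec|\le\Lambda_0$, and let $L(\sigma)=d(\alpha(\sigma),\beta(\sigma))$. Fix $\sigma$ such that $L=L(\sigma)$ is positive, is less than the injectivity radius, and satisfies $\Lambda_0L^2\le1/2$. Let $c:[0,L]\to M$ be the geodesic from $\alpha(\sigma)$ to $\beta(\sigma)$. Let $E$ be the parallel field along $c$ whose final value is the component of $\beta'(\sigma)$ normal to $c$. Then
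\[
 L''(\sigma)\ge-\int_0^L\langle R(E,c')c',E\rangle-2\Lambda_0^2L^3.
\]
\end{lemma}

\begin{proof}
Let $J$ be the normal component of the variation field of the connecting geodesics. Since $\alpha$ and $\beta$ are geodesics, the second variation formula has no boundary terms:
\[
 L''(\sigma)=\int_0^L\bigl(|J'|^2-\langle R(J,c')c',J\rangle\bigr).
\]
Put $m=\max|J-E|$. From $J(L)=E(L)$ we get $\int|J'|^2\ge m^2/L$. Since $|E|\le1$, replacing $J$ by $E$ in the curvature term changes the integrand by at most $\Lambda_0(2m+m^2)$. It remains to note that
\[
 \frac{m^2}L-\Lambda_0L(2m+m^2)\ge\frac{m^2}{2L}-2\Lambda_0Lm\ge-2\Lambda_0^2L^3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\gamma$ be a geodesic of the space $X$ constructed in Section~\ref{sec:limit}, and put $\ell_j=\rho_j/8$. There is a dense $G_\delta$ set $\mathcal G$ of interior times with the following property. For $t\in\mathcal G$ and $\xi\in N_t$, there are a subsequence of indices $j$ and numbers $\omega_j\to0$ such that
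\begin{equation}\label{eq:lower}
 d\bigl(\exp_{\gamma(t-\ell_j)}(\delta u),\exp_{\gamma(t)}(\delta\xi)\bigr)
 \ge\ell_j-\tfrac12(\kappa+\omega_j)\,\ell_j\,\delta^2
\end{equation}
for all $u\in N_{t-\ell_j}$ and all $0<\delta\le\ell_j^2$.
\end{proposition}

\begin{proof}
Let $O_j$ be the open set of interior times $t$ with $d_0(\gamma(t),Z_j)<\rho_j/2$. By Lemma~\ref{lem:forest}(2), it meets every subinterval of length $r_j^{2/3}$. For a nonempty open subset $V$ of the Grassmannian and an integer $j_0$, the set
\[
 \bigcup\{O_j:\ j\ge j_0,\ P_j\in V\}
\]
is therefore open and dense. Let $\mathcal G$ be the intersection of these sets over all $j_0$ and all $V$ in a countable base.

Fix $t\in\mathcal G$ and $\xi\in N_t$. Put $q=\gamma(t)$ and $\Sigma=\operatorname{span}(\gamma'(t),\xi)$. Along a subsequence, $P_j\to\Sigma$ and there are points $z_j\in Z_j$ with $d_0(q,z_j)<\rho_j/2$. Since $z_j\to q$, it follows that
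\begin{equation}\label{eq:planes}
 \Pi_j(z_j)\longrightarrow\Sigma.
\end{equation}

Fix a large index $j$ of this subsequence, together with $u$ and $\delta$. Write $\ell=\ell_j$ and $p=\gamma(t-\ell)$. By Proposition~\ref{prop:limit}, the $g_k$-geodesics from $p$ to $q$ converge in $C^1$ to $\gamma|_{[t-\ell,t]}$. Choose $g_k$-unit normal vectors $u_k\to u$ and $\xi_k\to\xi$ at their endpoints, and let $\alpha_k,\beta_k$ be the $g_k$-geodesics with these initial velocities. The function
\[
 L_k(\sigma)=d_{g_k}(\alpha_k(\sigma),\beta_k(\sigma))
\]
satisfies $L_k'(0)=0$. We now estimate $L_k''$ on $[0,\delta]$ for all sufficiently large $k\ge j$. The error terms below are independent of $k$, $u$, $\delta$ and $\sigma$, and $o(1)$ refers to $j\to\infty$.

Let $c$ and $E$ be as in Lemma~\ref{lem:variation}, and work in a fixed chart at $q$. The Christoffel symbols of the $g_k$ are uniformly bounded there. Since $\delta\le\ell^2$, we have
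\[
 L=\ell+O(\ell^2),\qquad c(L)-c(0)=\ell\gamma'(t)+O(\ell^2).
\]
Bounded acceleration gives $c'=\gamma'(t)+O(\ell)$ along $c$. Also $\beta_k'(\sigma)=\xi+O(\ell)$, and hence $E=\xi+O(\ell)$ along $c$. Thus $|E|=1+O(\ell)$, and by \eqref{eq:planes} the plane spanned by $c'$ and $E$ is at distance $o(1)$ from $\Pi_j(z_j)$.

The curve $c$ stays within $d_0$-distance $3\ell$ of $q$, so it lies in $B(z_j,\rho_j)$. At its points outside $U_j$, the curvature of $g_k$ is that of $g_j$, and \eqref{eq:core} yields
\[
 \langle R(E,c')c',E\rangle\le\kappa+o(1).
\]
By \eqref{eq:later}, the remaining points account for a length $O(2^{-j}\ell)$, and there the same quantity is at most $\Lambda_0$. Lemma~\ref{lem:variation} now gives
\[
 L_k''(\sigma)\ge-(\kappa+\omega_j)\,\ell,\qquad \omega_j\to0.
\]
Integrating twice and letting $k\to\infty$ proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
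The curvature bounds and the $\RCD$ condition are given by Proposition~\ref{prop:limit}. Let $(\varphi_t)$ satisfy (RC) on $\gamma$, and fix $t\in\mathcal G$, $\xi\in N_t$ and $\eps>0$. For large $j$ in the subsequence of Proposition~\ref{prop:lower}, the time $s=t-\ell_j$ lies in the neighborhood of $t$ provided by (RC). With $l_1=l_2=1$, inequality \eqref{eq:RC} reads
\[
 d\bigl(\exp_{\gamma(s)}(\delta_iT\xi),\exp_{\gamma(t)}(\delta_i\xi)\bigr)
 \le\ell_j-\tfrac12(\varphi_t(\xi)-\eps)\,\ell_j\,\delta_i^2+o(\delta_i^2).
\]
Compare this with \eqref{eq:lower} for $u=T\xi$ and let $i\to\infty$. We obtain $\varphi_t(\xi)\le\kappa+\omega_j+\eps$. Letting $j\to\infty$ and $\eps\to0$ gives $\varphi_t(\xi)\le\kappa$. Hence $\ric(\gamma)\le\kappa$, and equality holds by \eqref{eq:petrunin}.
\end{proof}

\section{The examples with one singular geodesic}\label{sec:tube}

We now rotate the plane of small curvature periodically as a function of the logarithm of the distance to a great circle.

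\begin{proof}[Proof of Theorem~\ref{thm:tube}]
Take $a,b$ as in Section~\ref{sec:caps}, with $n\theta\le\eta/4$ and $a>K$. Near a great circle, the sphere of curvature $a$ has the metric
\[
 \cos^2(\sqrt a\,|x|)\,dt^2+g_S,
\]
where $g_S$ is the round metric of curvature $a$ in normal coordinates $x\in\R^{n-1}$.

Let $\mathcal P$ be the convex hull of $0$ and the orthogonal projections of rank one on $\R^{n-1}$. Choose a smooth path $P:\R\to\mathcal P$ with $P(\tau)=0$ for $\tau\le0$ and $P(\tau+1)=P(\tau)$ for $\tau\ge1$. We require that for each unit vector $\xi$ there is $\tau_\xi\in[1,2]$ with
\begin{equation}\label{eq:loop}
 a-b\langle P(\tau_\xi)\xi,\xi\rangle\le\kappa+\eta/2.
\end{equation}
This holds if $P$ runs through the projections onto a sufficiently fine net of lines. For small $\nu>0$, put $\tau(x)=\nu\log(\nu/|x|)$ and
\[
 f(x)=\cos(\sqrt a\,|x|)+\frac b2\bigl\langle P(\tau(x))x,x\bigr\rangle,
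 \qquad g=f^2dt^2+g_S,
\]
with $f(0)=1$. This metric is round for $|x|\ge\nu$, so it extends to $S^n$. Define $f_k$ and $g_k$ in the same way, with $P_k(\tau)=\chi(\tau-k)P(\tau)$ in place of $P(\tau)$. The $g_k$ are smooth and converge to $g$ in $C^1$.

The curvature operator of $g_k$ equals $a\,\Id$ on bivectors tangent to the slices $\{t=\text{const}\}$. On bivectors $\partial_t\wedge v$ it is given by $-\Hess f_k/f_k$, and there are no mixed terms. Since $|\partial^m\tau|\le C\nu|x|^{-m}$ for $m=1,2$, we have on $\{0<|x|\le\nu\}$, uniformly in $k$,
\[
 -\Hess f_k/f_k=aI-bP_k(\tau(x))+O(\nu).
\]
Thus the curvature is within $O(\nu)$ of the convex hull of $a\,\Id$ and the tensors $R_\Pi$. Fix $\nu$ so small that all $g_k$ are admissible.

The axis $\gamma(t)=(t,0)$ and the slices are totally geodesic for $g_k$, since they are components of fixed sets of reflections. By Proposition~\ref{prop:limit}, $\gamma$ is a closed geodesic of $g$, and $\exp_{\gamma(t)}(\delta\xi)=(t,\delta\xi)$ for small $\delta$.

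Put $V=f^{-2}-1$, so that $|\nabla V|\le C|x|$ near the axis. Let $u,\xi$ be unit vectors and let $\ell=t-s$ and $\delta$ be small. Denote by $L$ the distance from $(s,\delta u)$ to $(t,\delta\xi)$. Parametrize a shortest path $(\bar t,\bar x)$ between these points with constant speed on $[0,\ell]$. The Cauchy--Schwarz inequality gives
\[
 \int_0^\ell f^2(\bar t\,')^2\ge\frac{\ell^2}{\ell+\int_0^\ell V(\bar x)}\ge\ell-\int_0^\ell V(\bar x).
\]
Let $m$ be the largest $g_S$-distance from $\bar x$ to $\delta\xi$. Then $\int|\bar x'|^2\ge m^2/\ell$ and $V(\bar x)\le V(\delta\xi)+Cm(\delta+m)$. If $C\ell^2\le1/2$, we conclude that
\[
 \frac{L^2}\ell\ge\ell-\ell V(\delta\xi)+\frac{m^2}\ell-C\ell m(\delta+m)
 \ge\ell-\ell V(\delta\xi)-\tfrac12C^2\ell^3\delta^2.
\]
Expand $V(\delta\xi)$, and choose $\ell_1$ small enough that also $C^2\ell_1^2\le\eta$. For $\ell<\ell_1$ we obtain
\begin{equation}\label{eq:tube}
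 L\ge\ell-\frac{\ell\delta^2}2\Bigl(a-b\bigl\langle P(\tau(\delta\xi))\xi,\xi\bigr\rangle+\frac\eta2\Bigr)+O(\delta^4).
\end{equation}

Now let $\delta_i$, $T$ and $\varphi$ be as in the theorem, and fix $\xi$. After passing to a subsequence, $\tau(\delta_i\xi)$ converges modulo $1$. Since $\tau(l\delta_i\xi)=\tau(\delta_i\xi)-\nu\log l$, there is $l\in[1,e^{1/\nu}]$ with $\tau(l\delta_i\xi)\to\tau_\xi$ modulo $1$. Apply \eqref{eq:tube} with $\delta=l\delta_i$ and $u=T\xi$, and compare with \eqref{eq:RC} for $l_1=l_2=l$. By \eqref{eq:loop}, this gives $\varphi(\xi)\le\kappa+\eta$.
\end{proof}

\section{Consequences for the Zhang--Zhu problem}

\begin{corollary}[Spherical examples]\label{cor:sphere}
Let $n\ge3$ and $\kappa<1$. Arbitrarily $C^1$-close to the unit round metric on $S^n$, there is a metric that satisfies $\CD(n-1,n)$, has curvature between $\kappa$ and $1+(1-\kappa)/(n-2)$, and has $\ric(\gamma)=\kappa$ for every geodesic $\gamma$.
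\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $K=1$ and $\Lambda=1+(1-\kappa)/(n-2)$ to a round metric of curvature slightly greater than $1$.
\end{proof}

Taking $\kappa$ close to $1$ gives arbitrarily tightly pinched counterexamples. Taking $\kappa$ very negative shows that $\CD(n-1,n)$ implies no Zhang--Zhu bound depending only on $n$.

\begin{corollary}\label{cor:answer}
Let $n\ge2$ and $K\in\R$. The Zhang--Zhu condition $\Ric\ge(n-1)K$ is equivalent to $\CD((n-1)K,n)$ on all complete $n$-dimensional Alexandrov spaces without boundary if and only if $n=2$. For $n\ge3$, it is not preserved by noncollapsed Gromov--Hausdorff convergence, even under two-sided bounds on sectional curvature.
\end{corollary}

\begin{proof}
The Zhang--Zhu condition implies $\CD((n-1)K,n)$ by \cite[Proposition~A.2]{ZZ1}. Alexandrov spaces are infinitesimally Hilbertian \cite{KMS}, and a space satisfying $\RCD(K,2)$ with the measure $\mathcal H^2$ has curvature at least $K$ \cite{LS}. Together with \eqref{eq:petrunin}, this gives the converse for $n=2$.

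For $n\ge3$, choose $\kappa<K$ and a large $\Lambda$, and apply Theorem~\ref{thm:main} to a round sphere of curvature greater than $K$. The smooth metrics $g_j$ satisfy the Zhang--Zhu condition by \cite[Remark~1.6(i)]{ZZ1}, and their limit does not.
\end{proof}

\section{On an alternative to the Zhang--Zhu condition}\label{sec:alternative}

Theorem~\ref{thm:main} suggests that the curvature function should be attached to a pair of points. Theorem~\ref{thm:tube} suggests that a null set of pairs should be discarded. We show that an averaged inequality with these two features characterizes the curvature-dimension condition. It is a version, for Alexandrov spaces, of the transport characterization of Ricci bounds by von Renesse and Sturm \cite{RS}.

Let $X$ be a compact Alexandrov space of dimension $n\ge2$ without boundary and with curvature at least $\kappa$. We use the following facts.
\begin{enumerate}
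\item[(a)] The space $X$ satisfies $\RCD(k_0,n)$ with $k_0=(n-1)\kappa$ \cite{Pet2,ZZ1,KMS}. Its heat semigroup $H_\tau=e^{\tau\Delta}$ is strongly continuous on $C(X)$. For $\tau\le1$, its kernel is at most $C\tau^{-n/2}e^{-d^2/(C\tau)}$ \cite{JLZ}.
\item[(b)] Let $f$ be a semiconcave Lipschitz function on a compact Alexandrov space without boundary. At almost every point $p$, the tangent cone is Euclidean and there is a symmetric bilinear form $\Hess_pf$ such that
\[
 f(x)=f(p)+d_pf(v)+\tfrac12\Hess_pf(v,v)+o(|v|^2),\qquad v=\log_px.
\]
Moreover, $\Delta f$ is a signed measure whose absolutely continuous part has density $\tr\Hess f$. If $f$ is $\lambda$-concave, then $\Delta f$ is at most $\lambda$ times the dimension. See \cite{Per} and \cite[Section~1]{Pet2}.
\end{enumerate}
In particular, there is a constant $C_1$ with
\begin{equation}\label{eq:comparison}
 H_\tau d_q^2\le d_q^2+C_1\tau\qquad\text{for all }q\in X,
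\end{equation}
where $d_q=d(q,\cdot)$.

On $X\times X$, the function $d^2$ is twice the squared distance to the diagonal, so it is semiconcave. For almost every $(p,q)$ we may therefore define
\[
 \mathcal S(p,q)=\frac12\min_T\sum_{i=1}^n\Hess_{(p,q)}d^2\bigl((Te_i,e_i),(Te_i,e_i)\bigr).
\]
Here $e_1,\dots,e_n$ is an orthonormal basis of $T_qX$, and $T:T_qX\to T_pX$ runs over all linear isometries. Each summand is a second variation of squared length, of the type appearing in \eqref{eq:RC} with $l_1=l_2$.

\begin{theorem}[Second variation at almost every pair]\label{thm:ae}
Let $K\in\R$. The space $X$ satisfies $\CD((n-1)K,n)$ if and only if
\begin{equation}\label{eq:ae}
 \mathcal S(p,q)\le-(n-1)K\,d(p,q)^2
 \qquad\text{for almost every }(p,q)\in X\times X.
\end{equation}
\end{theorem}

We first express $\mathcal S$ through the quadratic Wasserstein distance $W_2$.

\begin{lemma}\label{lem:heat}
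For almost every $(p,q)$, as $\tau\downarrow0$,
\[
 W_2^2(H_\tau\delta_p,H_\tau\delta_q)=d(p,q)^2+2\tau\,\mathcal S(p,q)+o(\tau).
\]
\end{lemma}

\begin{proof}
Write the Hessian of $d^2$ at $(p,q)$ as $A(v,v)+2B(v,w)+A'(w,w)$, and let $\|B\|_1$ be the sum of the singular values of $B$. Then
\[
 \mathcal S(p,q)=\tfrac12(\tr A+\tr A')-\|B\|_1.
\]
Subtracting the expansions at $(x,q)$ and $(p,y)$ from the one at $(x,y)$ gives
\begin{equation}\label{eq:mixed}
 d^2(x,y)=d_q^2(x)+d_p^2(y)-d^2(p,q)+B(\log_px,\log_qy)+o(\varrho^2),
\end{equation}
where $\varrho^2=d_p^2(x)+d_q^2(y)$. For each $\eps>0$, the remainder is bounded on $X\times X$ by $\eps\varrho^2+C_\eps\varrho^4$. By (a), its integral against a coupling of $H_\tau\delta_p$ and $H_\tau\delta_q$ is $o(\tau)$, uniformly over all couplings.

For $f=d_q^2$ we have $H_\tau f(p)-f(p)=\int_0^\tau H_s(\Delta f)(p)\,ds$. The Gaussian bound and Lebesgue differentiation show that $H_s(\Delta f)(p)\to\tr\Hess_pf$ for almost every $p$. By Fubini's theorem and symmetry, for almost every $(p,q)$,
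\[
 H_\tau d_q^2(p)+H_\tau d_p^2(q)=2d^2(p,q)+\tau(\tr A+\tr A')+o(\tau).
\]

It remains to minimize the integral of the bilinear term in \eqref{eq:mixed}. The maps $\tau^{-1/2}\log_p$ realize the convergence of the rescaled spaces to $T_pX=\R^n$. Heat kernels converge under this limit \cite{AHT}. Hence the image of $H_\tau\delta_p$ converges to the centered Gaussian measure with covariance $2I$, and by (a) it does so in $W_2$. The same holds at $q$. The optimal value of a bilinear cost is continuous under $W_2$-convergence of the marginals. In bases diagonalizing $B$, with singular values $\lambda_i$,
\[
 B(v,w)=\sum_i\lambda_iv_iw_i\ge-\tfrac12\sum_i\lambda_i(v_i^2+w_i^2),
\]
with equality when $v_i=-w_i$ for all $i$. The optimal value for the two Gaussians is therefore $-2\|B\|_1$. Thus the bilinear term contributes $-2\tau\|B\|_1+o(\tau)$, which proves the lemma.
\end{proof}

The next lemma allows us to move an extremum off a null set. It is a variant of the perturbation arguments in \cite{ZZ3,MS}, and its proof uses the flow interchange method of \cite{MMS}. Put $Y=X\times X$. This space satisfies $\RCD(k_0,\infty)$, and its heat flow $H^Y_\tau$ is the product of those of the factors \cite{AGS1,AGS2}.

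\begin{lemma}\label{lem:contact}
Let $G\in C(Y)$ satisfy $H^Y_\tau G\le G+C\tau$ for all $\tau>0$, and let $\eps>0$. The set of points that minimize $G+\frac\eps2d_Y^2(w,\cdot)$ for some $w\in Y$ has positive measure.
\end{lemma}

\begin{proof}
Let $\mu_0$ be the normalized volume of $Y$. Choose a minimizing point $z(w)$ as a Borel function of $w$, and let $\mu=z_\#\mu_0$. Then $\mu$ is concentrated on the set in question, and it minimizes
\[
 \mathcal F(\mu')=\int G\,d\mu'+\frac\eps2W_2^2(\mu',\mu_0)
\]
among probability measures. The evolution variational inequality \cite{AGS1} states that, for almost every $s>0$,
\[
 \frac d{ds}\frac12W_2^2(H^Y_s\mu,\mu_0)
 \le\Ent(\mu_0)-\Ent(H^Y_s\mu)-\frac{k_0}2W_2^2(H^Y_s\mu,\mu_0).
\]
As $Y$ is compact, we obtain
\[
 0\le\mathcal F(H^Y_\tau\mu)-\mathcal F(\mu)\le C'\tau-\eps\int_0^\tau\Ent(H^Y_s\mu)\,ds.
\]
Lower semicontinuity of the entropy gives $\Ent(\mu)\le C'/\eps$. Hence $\mu$ is absolutely continuous.
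\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Put $k=(n-1)K$. If $X$ satisfies $\CD(k,n)$, then it satisfies $\RCD(k,\infty)$, so that by \cite{AGS1}
\begin{equation}\label{eq:contraction}
 W_2(H_\tau\delta_p,H_\tau\delta_q)\le e^{-k\tau}d(p,q).
\end{equation}
Lemma~\ref{lem:heat} then gives \eqref{eq:ae}.

Conversely, assume \eqref{eq:ae}. Let $\phi,\psi\in C(X)$ satisfy $\phi(x)-\psi(y)\le\frac c2d^2(x,y)$ for all $x,y$, where $c>0$. For $h>0$ with $1+2kh>0$, put
\[
 u=(1-h\Delta)^{-1}\phi,\qquad v=(1-h\Delta)^{-1}\psi,\qquad c'=\frac c{1+2kh}.
\]
The functions $u$, $v$, $\Delta u$ and $\Delta v$ are continuous. We claim that
\begin{equation}\label{eq:resolvent}
 G(x,y):=\frac{c'}2d^2(x,y)-u(x)+v(y)\ge0.
\end{equation}
By \eqref{eq:comparison}, Lemma~\ref{lem:contact} applies to $G$. So for each $\eps>0$ there is $w\in Y$ such that $G+\frac\eps2d_Y^2(w,\cdot)$ has a minimum at a pair $(p,q)$ where both \eqref{eq:ae} and Lemma~\ref{lem:heat} hold. Integrate this function against an optimal coupling of $H_\tau\delta_p$ and $H_\tau\delta_q$, and subtract its minimum value. Using \eqref{eq:comparison}, dividing by $\tau$ and letting $\tau\downarrow0$, we find
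\[
 \Delta u(p)-\Delta v(q)\le c'\mathcal S(p,q)+C_1\eps\le-c'k\,d^2(p,q)+C_1\eps.
\]
Therefore
\begin{align*}
 u(p)-v(q)&=\phi(p)-\psi(q)+h\bigl(\Delta u(p)-\Delta v(q)\bigr)\\
 &\le\Bigl(\frac c2-hc'k\Bigr)d^2(p,q)+hC_1\eps
 =\frac{c'}2d^2(p,q)+hC_1\eps.
\end{align*}
Thus $G(p,q)\ge-hC_1\eps$, and so $G\ge-hC_1\eps-\eps(\diam X)^2$ everywhere. Letting $\eps\to0$ proves \eqref{eq:resolvent}.

Apply \eqref{eq:resolvent} $m$ times with $h=\tau/m$, starting from $c=1$, and let $m\to\infty$. This yields
\[
 H_\tau\phi(x)-H_\tau\psi(y)\le\tfrac12e^{-2k\tau}d^2(x,y).
\]
Kantorovich duality gives \eqref{eq:contraction}. By \cite{Ku,AGS2}, this contraction implies the Bakry--\'Emery gradient estimate with constant $k$, and hence $\RCD(k,\infty)$.

It remains to restore the dimension bound. On an $\RCD(k,\infty)$ space, test functions satisfy the improved Bochner inequality \cite{Gi}
\[
 \Gamma_2(f)\ge\bigl(|\Hess f|^2+k|\nabla f|^2\bigr)\mathcal H^n,
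\]
where $\Hess$ now denotes the Sobolev Hessian. Since $X$ satisfies $\RCD(k_0,n)$ and has dimension $n$, we have $\tr\Hess f=\Delta f$ almost everywhere \cite{Han}. Hence $|\Hess f|^2\ge(\Delta f)^2/n$, and the Bochner inequality holds with parameters $(k,n)$. By \cite{EKS,CM}, the space $X$ satisfies $\CD(k,n)$.
\end{proof}

\end{document}
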